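\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\st}{st}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title{Generic splitting types of line arrangements\\ are not combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the intersection lattice of a complex line arrangement does not determine the generic splitting type of its logarithmic bundle. This answers a question of Cook, Harbourne, Migliore and Nagel, and disproves the conjecture that the defect from freeness is combinatorial. Our smallest example has $21$ lines, and the difference between the two types can grow linearly with the number of lines. The proof applies Abe's division theorem to an arrangement with one auxiliary line, and then pulls back by a power map. As an application, the matroid of a finite set of points does not determine whether the set has an unexpected curve.
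\end{abstract}

\section{Main results}

Put $S=\CC[x,y,z]$, and denote by $\Der S$ its module of derivations. A \textbf{line arrangement} $\A$ is a non-empty finite set of lines in $\PP^2$, or equivalently of planes through the origin of $\CC^3$. We write $L(\A)$ for its \textbf{intersection lattice}. For $H\in\A$, we choose a linear equation $\alpha_H$, and write $\A^H$ for the \textbf{restriction}. Thus $|\A^H|$ is the number of intersection points on $H$. If $m_p$ lines pass through the intersection point $p$, then the \textbf{reduced characteristic polynomial} is
$$
\chi_0(\A;t)=t^2-(|\A|-1)t+b_2(\A),\qquad
b_2(\A):=\sum_p(m_p-1)-(|\A|-1).
$$

The \textbf{logarithmic derivation module}
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H\ \text{for all}\ H\in\A\}
$$
contains the Euler derivation $\theta_E$, and $S\theta_E$ is a direct summand. Set $D_0(\A):=D(\A)/S\theta_E$, graded by the degree of the coefficients. Let $r(\A)$ be the least degree of a non-zero element of $D_0(\A)$. We call $\A$ \textbf{free} with $\exp(\A)=(1,d_1,d_2)$ if $D_0(\A)\simeq S(-d_1)\oplus S(-d_2)$.

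The sheaf $\E_\A$ associated with $D_0(\A)$ is a vector bundle of rank two on $\PP^2$. On each line it splits as $\cO(-e_1)\oplus\cO(-e_2)$, where $e_1\le e_2$ and $e_1+e_2=|\A|-1$. The pair obtained on a general line is the \textbf{generic splitting type} $\st(\A)$. With this pair, the \textbf{defect}
$$
\nu(\A):=b_2(\A)-e_1e_2
$$
is non-negative, and it vanishes exactly when $\A$ is free (see \cite{AD}). Cook, Harbourne, Migliore and Nagel asked the following.

\begin{problem}[\cite{CHMN}, Question 7.12]\label{prob}
Is $\st(\A)$ determined by $L(\A)$?
\end{problem}

A positive answer is equivalent to Dimca's conjecture that $\nu(\A)$ is combinatorial, see \cite{AD} and \cite{D}. It would imply Terao's conjecture for line arrangements, which is the case $\nu=0$.

It has been known since Ziegler's example \cite{Z} that $L(\A)$ does not determine $r(\A)$. Dimca and Pokora study this failure further in \cite{DP1} and \cite{DP2}. A jump of $r$ affects the splitting type only when the smaller value satisfies $2r\le|\A|-3$ (see Theorem \ref{GM}). Anghel and Stan \cite{AS1} proved that Problem \ref{prob} has a positive answer for at most $16$ lines; see also \cite{AS2} for $17$ and $18$ lines. In positive characteristic, Tsujie \cite{Ts} recently disproved Terao's conjecture over $\mathbb{F}_{121}$. We know of no earlier answer to Problem \ref{prob} in characteristic zero.

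Our answer is negative. For $s\in\CC$ with $s\neq0$ and $s^3\neq1$, put
$$
f_s(x,y):=(sx^2-y^2)(x-sy).
$$
For an integer $N\ge1$, let $\A_{N,s}$ be the arrangement defined by
$$
xyz\,f_s(x^N,y^N)\,f_s(y^N,z^N)\,f_s(z^N,x^N)=0.
$$

\begin{theorem}\label{main}
The arrangement $\A_{N,s}$ has $9N+3$ lines, and its intersection lattice is independent of $s$.
\begin{itemize}
\item[(1)] If $s^3\neq-1$, then $D_0(\A_{N,s})$ has the minimal free resolution
$$
0\to S(-6N-1)\to S(-5N-1)^3\to D_0(\A_{N,s})\to0,
$$
and $\st(\A_{N,s})=(\lfloor 9N/2\rfloor+1,\ \lceil 9N/2\rceil+1)$.
\item[(2)] If $s^3=-1$, then it has the minimal free resolution
$$
0\to S(-7N-1)\to S(-4N-1)\oplus S(-6N-1)^2\to D_0(\A_{N,s})\to0,
$$
and $\st(\A_{N,s})=(4N+1,\ 5N+1)$.
\end{itemize}
The two types are different for every $N\ge2$.
\end{theorem}

\begin{example}\label{ex21}
Take $N=2$, and let the products below run over the cyclic permutations of $x,y,z$. The two arrangements
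$$
xyz\prod(x^4+y^4)(x^2+y^2)=0
\quad\text{and}\quad
xyz\prod(2x^4-y^4)(x^2-2y^2)=0
$$
have $21$ lines and isomorphic lattices. Each has three points of multiplicity $8$, $24$ triple points and $54$ double points. The first is contained in the reflection arrangement of $G(8,1,3)$, so $x^9\partial_x+y^9\partial_y+z^9\partial_z$ is logarithmic along it. Its generic splitting type is $(9,11)$. The second has $r=11$ and generic splitting type $(10,10)$.
\end{example}

The failure in Theorem \ref{main} is not confined to the boundary of stability.

\begin{cor}\label{defect}
The values of $r$ and $\nu$ on $\A_{N,s}$ are
$$
(r,\nu)=
\begin{cases}
(5N+1,\ \lceil 3N^2/4\rceil)&\text{if } s^3\neq-1,\\
(4N+1,\ N^2)&\text{if } s^3=-1.
\end{cases}
$$
Hence the defect is not combinatorial, and $L(\A)$ does not determine $r(\A)$ even under the assumption $r(\A)<\frac49|\A|$. Moreover, for fixed $N$ the complements of all the $\A_{N,s}$ are diffeomorphic.
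\end{cor}

Nor is it confined to special numbers of lines.

\begin{theorem}\label{alln}
For every $n\ge53$ there are two arrangements of $n$ lines with isomorphic lattices and different generic splitting types.
\end{theorem}

Problem \ref{prob} arose in the study of unexpected curves, whose definition is recalled in \S5. There Theorem \ref{main} has the following consequence.

\begin{theorem}\label{unexp}
For every $N\ge2$ there are two sets of $9N+3$ points in $\PP^2$ with isomorphic matroids, such that one has an unexpected curve of each degree from $4N+2$ to $5N$, and the other has no unexpected curve.
\end{theorem}

The proof of Theorem \ref{main} rests on the idea of Abe's division theorem \cite{A2}: freeness and exponents can be read off by comparing $\chi_0$ with the number of intersection points on one line. This is normally a way to prove that an algebraic property is combinatorial. We use it for the opposite purpose, by applying it after adding a line whose incidences are not recorded in the original lattice.

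\begin{theorem}\label{key}
Let $H$ be the line $x+sy=0$, and let $\B_s:=\A_{1,s}\cup\{H\}$. Then $\B_s$ is free, and
\begin{itemize}
\item[(1)] $\exp(\B_s)=(1,6,6)$ and $|\B_s^H|=6$ if $s^3\neq-1$,
\item[(2)] $\exp(\B_s)=(1,5,7)$ and $|\B_s^H|=5$ if $s^3=-1$.
\end{itemize}
\end{theorem}

Deleting $H$ gives two different modules with the same lattice. Their generic splitting types still agree, since both are $(5,6)$. However, one bundle is stable and the other is unstable. The power map $(x:y:z)\mapsto(x^N:y^N:z^N)$ preserves this difference and multiplies the instability by $N$, which makes it visible on a general line.

Our arrangements are triangular in the sense of Marchesi and Vall\`es \cite{MV}. The description of their modules by syzygies, and the use of subarrangements of monomial arrangements, go back to that work. Pulling back logarithmic derivations by power maps is also a known construction, see for example \cite{BC}. The contribution here is the family $\A_{N,s}$ and the use of the pull-back to separate splitting types. None of the $\A_{N,s}$ is free, so our results do not decide Terao's conjecture over $\CC$.

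The paper is arranged as follows. We collect the known results that we need in \S2. In \S3 we prove Theorems \ref{main}, \ref{alln} and \ref{key}, and Corollary \ref{defect}. In \S4 we show that Ziegler restrictions do not detect the change of type. In \S5 we prove Theorem \ref{unexp} and pose some problems.

\section{Preliminaries}

For basic facts on arrangements we refer to \cite{OT}. The first two results concern the characteristic polynomial.

\begin{theorem}[Deletion-restriction formula, see \cite{OT}]\label{delres}
Let $\B=\A\cup\{H\}$ with $H\notin\A$. Then
$$
\chi_0(\B;t)=\chi_0(\A;t)-\bigl(t-(|\B^H|-1)\bigr).
$$
\end{theorem}

\begin{theorem}[Factorization theorem, \cite{T}]\label{fact}
A free arrangement with exponents $(1,d_1,d_2)$ has $\chi_0=(t-d_1)(t-d_2)$.
\end{theorem}

We need the division theorem only for lines. In this case it first appeared in \cite{A1}.

\begin{theorem}[Division theorem, \cite{A2}, Theorem 1.1]\label{division}
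If $|\B^K|-1$ is a root of $\chi_0(\B;t)$ for some $K\in\B$, then $\B$ is free.
\end{theorem}

The next result describes what happens when a line is removed from a free arrangement. We state it for $D_0$, after splitting off the summand $S\theta_E$.

\begin{theorem}[\cite{A3}, Theorem 1.4]\label{pog}
Let $\B$ be free with $\exp(\B)=(1,d_1,d_2)$. Let $H\in\B$, $\A=\B\setminus\{H\}$ and $e=|\B|-1-|\B^H|$. If $\A$ is not free, then there is a minimal free resolution
$$
0\to S(-e-1)\to S(-d_1)\oplus S(-d_2)\oplus S(-e)\to D_0(\A)\to0.
$$
\end{theorem}

The following consequence of the Grauert--M\"ulich theorem is used only for Theorem \ref{alln}.

\begin{theorem}[see \cite{AD}]\label{GM}
If $\st(\A)=(e_1,e_2)$, then
$$
e_1=\min\{r(\A),\lfloor(|\A|-1)/2\rfloor\}.
$$
\end{theorem}

Finally, we recall multiarrangements, which appear in \S4. For $H\in\A$, the \textbf{Ziegler restriction} $(\A^H,m^H)$ gives each point $p\in\A^H$ the multiplicity $m^H(p)=m_p-1$. Its derivation module is free of rank two, and we denote its exponents by $\exp(\A^H,m^H)$.

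\begin{theorem}[\cite{Y}; \cite{A2}, Lemma 3.2]\label{ziegler}
The splitting type of $\E_\A$ on $H\in\A$ is $\exp(\A^H,m^H)$. If $|\A|\le2|\A^H|$, then these exponents are $|\A|-|\A^H|$ and $|\A^H|-1$.
\end{theorem}

\section{Proofs of results}

We begin with the combinatorics. Let $\mu_k$ be the group of $k$-th roots of unity. Choose $w$ with $w^{2N}=s$, so that $w^{6N}\neq1$, and put
$$
\Lambda:=w^{-1}\mu_{2N}\ \cup\ w^2\mu_N.
$$
Then $\A_{N,s}$ consists of the three coordinate lines and the lines
$$
X_a:\ x=ay,\qquad Y_b:\ y=bz,\qquad Z_c:\ z=cx\qquad(a,b,c\in\Lambda).
$$
We call the three coordinate points the \textbf{vertices}.

\begin{lemma}\label{lattice}
The arrangement $\A_{N,s}$ has $9N+3$ lines, and its lattice is independent of $s$. The vertices have multiplicity $3N+2$. Besides them there are $6N^2$ triple points and $9N^2+9N$ double points. Each non-coordinate line contains $4N+2$ intersection points, and
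\begin{equation}\label{b2}
b_2(\A_{N,s})=21N^2+9N+1.
\end{equation}
\end{lemma}

\begin{proof}
Since $w^{6N}\neq1$, we have
\begin{equation}\label{w}
w^3\notin\mu_{2N}\quad\text{and}\quad w^6\notin\mu_N.
\end{equation}
So the two parts of $\Lambda$ are disjoint, and $|\Lambda|=3N$. Each vertex lies on two coordinate lines and on $3N$ further lines. Each non-coordinate line passes through one vertex and meets the opposite coordinate line in a double point. This gives $9N$ double points.

All other intersection points satisfy $xyz\neq0$. Such a point lies on at most one line of each of the three pencils, and $X_a,Y_b,Z_c$ are concurrent exactly when $abc=1$. Suppose that $j$ of $a,b,c$ belong to $w^2\mu_N$. For $j=0,2,3$, the product $abc$ lies in $w^{-3}\mu_{2N}$, $w^3\mu_{2N}$, $w^6\mu_N$ respectively. By \eqref{w}, it is then not $1$. For $j=1$, write the three elements as $w^{-1}\zeta$, $w^{-1}\zeta'$ and $w^2\eta$. The condition becomes $\zeta\zeta'\eta=1$, which does not involve $w$. Hence, when the lines are labelled by these roots of unity, the lattice is independent of $w$.

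This description gives $3\cdot2N\cdot N=6N^2$ triple points, of which $2N$ lie on any given non-coordinate line. That line therefore contains $2+6N-2N$ intersection points. There are $27N^2$ pairs of non-coordinate lines from different pencils, and $18N^2$ of them meet at triple points. This leaves $9N^2$ further double points. Finally,
$$
b_2=3(3N+1)+2\cdot6N^2+(9N^2+9N)-(9N+2),
$$
which is \eqref{b2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Here $N=1$, $s=w^2$ and $\Lambda=\{w^{-1},-w^{-1},s\}$. By \eqref{w} we have $w^3\neq\pm1$. Hence $-s\notin\Lambda$, and $H=X_{-s}$ is not in $\A_{1,s}$.

The line $H$ contains a vertex and a point of the line $z=0$. It also meets the six lines $Y_b$ and $Z_c$, and $H\cap Y_b=H\cap Z_c$ exactly when
\begin{equation}\label{onH}
-sbc=1.
\end{equation}
The pairs $(b,c)=(w^{-1},-w^{-1})$ and $(-w^{-1},w^{-1})$ always solve \eqref{onH}. The pair $(s,s)$ solves it exactly when $s^3=-1$. For the remaining pairs, the left side of \eqref{onH} is $-1$ or $\pm w^3$, so they are not solutions. Thus $|\B_s^H|$ is $6$ if $s^3\neq-1$, and $5$ if $s^3=-1$.

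By \eqref{b2}, we have $\chi_0(\A_{1,s};t)=t^2-11t+31$. Theorem \ref{delres} now gives
$$
\chi_0(\B_s;t)=t^2-12t+30+|\B_s^H|=
\begin{cases}
(t-6)^2&\text{if } s^3\neq-1,\\
(t-5)(t-7)&\text{if } s^3=-1.
\end{cases}
$$

Consider the line $K=Y_s$. By Lemma \ref{lattice}, it contains six intersection points of $\A_{1,s}$. The point $H\cap K$ is one of them exactly when it lies on some $Z_c$, that is, when \eqref{onH} has a solution with $b=s$. This happens exactly when $s^3=-1$. So $|\B_s^K|-1$ is $6$ in the first case and $5$ in the second. In both cases it is a root of $\chi_0(\B_s;t)$. Theorem \ref{division} shows that $\B_s$ is free, and Theorem \ref{fact} gives its exponents.
\end{proof}

\begin{prop}\label{base}
The resolutions in Theorem \ref{main} hold for $N=1$. In both cases the three entries of the left-hand map have no common zero in $\PP^2$.
\end{prop}

\begin{proof}
The polynomial $t^2-11t+31$ has no real root, so $\A_{1,s}$ is not free by Theorem \ref{fact}. Apply Theorem \ref{pog} to $\B_s$ and $H$. Since $|\B_s|=13$, Theorem \ref{key} gives $(d_1,d_2,e)=(6,6,6)$ if $s^3\neq-1$, and $(5,7,7)$ if $s^3=-1$. These are the stated resolutions. At a common zero of the three entries, the fibre of $\E_{\A_{1,s}}$ would have dimension three. This is impossible for a vector bundle of rank two.
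\end{proof}

Next we pass from $N=1$ to any $N$. For forms $f_1,f_2,f_3$, define the graded module
$$
\Syz(f_1,f_2,f_3):=\ker\Bigl(\bigoplus_{i=1}^3S(-\deg f_i)\xrightarrow{(f_1,f_2,f_3)}S\Bigr).
$$
Let $\kappa:S\to S$ be the ring homomorphism sending $x,y,z$ to $x^N,y^N,z^N$. We use the same letter for the corresponding self-map of $\PP^2$. From now on, put
$$
f_1=f_s(x,y),\qquad f_2=f_s(y,z),\qquad f_3=f_s(z,x).
$$

\begin{lemma}\label{pull}
There is a graded isomorphism
$$
D_0(\A_{N,s})(1)\simeq\Syz(\kappa f_1,\kappa f_2,\kappa f_3).
$$
A minimal free resolution of this module is obtained from one of $D_0(\A_{1,s})(1)$ by applying $\kappa$ to all matrix entries and multiplying all degrees by $N$. In particular, $\E_{\A_{N,s}}(1)\simeq\kappa^*(\E_{\A_{1,s}}(1))$.
\end{lemma}

\begin{proof}
The derivations tangent to the coordinate lines are those of the form
$$
\theta=p_1x\partial_x+p_2y\partial_y+p_3z\partial_z\qquad(p_i\in S).
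$$
For $a\neq0$ we have $\theta(x-ay)\equiv(p_1-p_2)x$ modulo $x-ay$. So $\theta$ is tangent to all the $X_a$ exactly when $p_1-p_2=g_1\,\kappa f_1$ for some $g_1\in S$. The other two pencils give $p_2-p_3=g_2\,\kappa f_2$ and $p_3-p_1=g_3\,\kappa f_3$. The map $\theta\mapsto(g_1,g_2,g_3)$ sends $D(\A_{N,s})$ onto the syzygy module. Its kernel is $S\theta_E$, and it lowers degrees by one. This proves the first assertion.

The homomorphism $\kappa$ is flat, because $S$ is free over $\CC[x^N,y^N,z^N]$. Hence base change along $\kappa$ preserves kernels and exact sequences. It also sends forms of positive degree to forms of positive degree, so it preserves minimality.
\end{proof}

The following fact is a special case of Wakamiko's formula \cite{W}. We include a short proof.

\begin{lemma}\label{binary}
On $\PP^1$, the kernel of the map $\cO(-N)^3\to\cO$ given by $x^N$, $y^N$ and $(x+y)^N$ is
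$$
\cO(-\lfloor3N/2\rfloor)\oplus\cO(-\lceil3N/2\rceil).
$$
\end{lemma}

\begin{proof}
The map is surjective, so the kernel is $\cO(-u)\oplus\cO(-v)$ with $u\le v$ and $u+v=3N$. There is a non-trivial relation
$$
px^N+qy^N=\rho\,(x+y)^N
$$
with forms $p,q,\rho$ of degree $u-N$. Since $u-N<N$, we have $\rho\neq0$. Put $y=1$. The left side becomes a non-zero polynomial with at most $2(u-N+1)$ terms, and it vanishes to order at least $N$ at $x=-1$.

Such a polynomial has at least $N+1$ terms. Indeed, suppose that it has $k\le N$ terms. Apply $(x\,d/dx)^j$ for $0\le j<k$ and evaluate at $x=-1$. This gives a non-singular Vandermonde system, which forces all coefficients to vanish. Therefore $2(u-N+1)\ge N+1$, and $u=\lfloor3N/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement on lattices is in Lemma \ref{lattice}. The resolutions follow from Proposition \ref{base} and Lemma \ref{pull}. It remains to find the generic splitting types. Write $\E=\E_{\A_{N,s}}$.

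(1) For $N=1$, the left-hand map in the resolution consists of three linear forms with no common zero. After a change of basis of the middle module, these forms are $x,y,z$. So for any $N$, Lemma \ref{pull} gives an exact sequence
$$
0\to\cO(-6N-1)\xrightarrow{(x^N,\,y^N,\,z^N)}\cO(-5N-1)^3\to\E\to0.
$$
Dualize it and restrict to the line $x+y+z=0$. By Lemma \ref{binary}, the splitting type of $\E$ on this line is
$$
\bigl(6N+1-\lceil3N/2\rceil,\ 6N+1-\lfloor3N/2\rfloor\bigr)
=\bigl(\lfloor9N/2\rfloor+1,\ \lceil9N/2\rceil+1\bigr).
$$
These two numbers differ by at most one. By semicontinuity, this is the type on a general line.

(2) For $N=1$, the left-hand map consists of a cubic $h_0$ and linear forms $h_1,h_2$, with no common zero. In particular $h_1$ and $h_2$ are linearly independent. Hence $\kappa h_1$ and $\kappa h_2$ have finitely many common zeros. On a line $\ell$ avoiding them, the cokernel of
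$$
(\kappa h_1,\kappa h_2):\cO_\ell(-7N-1)\to\cO_\ell(-6N-1)^2
$$
is the line bundle $\cO_\ell(-5N-1)$. So the resolution gives an exact sequence
$$
0\to\cO_\ell(-4N-1)\to\E|_\ell\to\cO_\ell(-5N-1)\to0.
$$
It splits, because $H^1(\ell,\cO_\ell(N))=0$.

Finally, $\lfloor9N/2\rfloor>4N$ whenever $N\ge2$.
\end{proof}

\begin{rem}
The jump at $s^3=-1$ can also be checked directly. The cubics $f_1$ and $f_2$ meet transversally in the nine points $(ab:b:1)$, where $a,b\in\{\pm w^{-1},s\}$ and $w^2=s$. The cubic $f_3$ vanishes at six of them. The other three are
$$
(-s^{-1}:w^{-1}:1),\qquad(-s^{-1}:-w^{-1}:1),\qquad(s^2:s:1).
$$
Thus a form is the last entry of a syzygy of $(f_1,f_2,f_3)$ exactly when it vanishes at these three points. They are collinear exactly when $s^3=-1$, and the line through them is then $z+sx=0$. This line does not belong to $\A_{1,s}$, which is why the lattice does not change.
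\end{rem}

\begin{proof}[Proof of Corollary \ref{defect}]
The values of $r$ are read off from the resolutions, and $4N+1<\frac49(9N+3)$. By \eqref{b2}, the defect is $21N^2-\lfloor81N^2/4\rfloor=\lceil3N^2/4\rceil$ in the first case. It is $21N^2-20N^2=N^2$ in the second. These differ for $N\ge2$.

The set of all $w\neq0$ with $w^{6N}\neq1$ is connected, and the proof of Lemma \ref{lattice} shows that the labelled lattice is constant on it. Randell's lattice-isotopy theorem \cite{R} says that the complements in such a family are diffeomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
If $H\notin\A$, then $\alpha_HD(\A)\subset D(\A\cup\{H\})\subset D(\A)$. Hence
\begin{equation}\label{step}
r(\A)\le r(\A\cup\{H\})\le r(\A)+1.
\end{equation}
The intervals $[8N+5,10N+1]$ with $N\ge6$ cover all integers $n\ge53$. So we may write $n=9N+3\pm j$ with $0\le j\le N-2$. We modify $\A_{N,-1}$ and $\A_{N,2}$ to obtain arrangements $\C$ and $\C'$ of $n$ lines with isomorphic lattices.

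If $n=9N+3-j$, delete $j$ corresponding lines from both. By \eqref{step} and Corollary \ref{defect},
$$
r(\C)\le4N+1,\qquad r(\C')\ge5N+1-j\ge4N+2.
$$
Also $\lfloor(n-1)/2\rfloor\ge4N+2$.

If $n=9N+3+j$, add $j$ general lines to both. Then
$$
r(\C)\le4N+1+j,\qquad r(\C')\ge5N+1\ge4N+2+j.
$$
Also $\lfloor(n-1)/2\rfloor\ge4N+2+j$.

In both cases, Theorem \ref{GM} shows that the first entry of $\st(\C)$ is smaller than that of $\st(\C')$.
\end{proof}

\section{Splitting types and Ziegler restrictions}

By Yoshinaga's criterion \cite{Y}, the lattice together with the exponents of one Ziegler restriction determines whether a line arrangement is free. One might hope to recover $\st(\A)$ from the lattice and the exponents of all Ziegler restrictions. This also fails.

\begin{prop}\label{allziegler}
For every $N\ge1$, every admissible $s$ and every $H\in\A=\A_{N,s}$,
$$
\exp(\A^H,m^H)=(4N+1,\ 5N+1).
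$$
\end{prop}

\begin{proof}
By Theorem \ref{ziegler}, it suffices to find the splitting type of $\E_\A$ on $H$. The map $\kappa$ sends $H$ onto a line of $\A_{1,s}$ with degree $N$. So by Lemma \ref{pull}, it is enough to treat $N=1$.

A non-coordinate line has $|\A^H|=6$, and $|\A|=12$. Theorem \ref{ziegler} then gives the type $(5,6)$.

For the coordinate lines, we may assume by cyclic symmetry that $H$ is $z=0$. On $H$, the forms $f_1,f_2,f_3$ restrict to
$$
sx^3-s^2x^2y-xy^2+sy^3,\qquad sy^3,\qquad sx^3.
$$
These have no common zero, so $\E_\A(1)|_H$ is the kernel of the surjection $\cO_H(-3)^3\to\cO_H$ that they define. They are also linearly independent, so the kernel has no summand $\cO_H(-3)$. As its degree is $-9$, it is $\cO_H(-4)\oplus\cO_H(-5)$. The type of $\E_\A$ on $H$ is again $(5,6)$.
\end{proof}

In particular, when $N\ge2$ and $s^3\neq-1$, every line of $\A_{N,s}$ is a jumping line of its own logarithmic bundle.

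\section{Application to unexpected curves}

Let $Z\subset\PP^2$ be a finite set, and let $p$ be a general point. Following \cite{CHMN}, we say that $Z$ has an \textbf{unexpected curve} of degree $j+1$ if
$$
h^0\bigl(\mathcal{I}_Z\cap\mathcal{I}_p^{\,j}\,(j+1)\bigr)>
\max\Bigl\{h^0\bigl(\mathcal{I}_Z(j+1)\bigr)-\binom{j+1}{2},\ 0\Bigr\}.
$$
The points of $Z$ are dual to the lines of an arrangement $\A_Z$. Knowing the matroid of $Z$ is the same as knowing $L(\A_Z)$. We use the following criterion.

\begin{theorem}[\cite{CHMN}]\label{crit}
Let $\st(\A_Z)=(e_1,e_2)$. Then $Z$ has an unexpected curve if and only if $2e_1+2<|Z|$ and no $e_1+2$ points of $Z$ are collinear. In that case, the degrees of its unexpected curves are the integers $k$ with $e_1<k\le|Z|-e_1-2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{unexp}]
Let $Z$ and $Z'$ be dual to $\A_{N,-1}$ and $\A_{N,2}$. By Lemma \ref{lattice}, their matroids are isomorphic, and at most $3N+2$ points of either set are collinear.

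For $Z$ we have $e_1=4N+1$. Since $N\ge2$, we get $2e_1+2=8N+4<9N+3$. Also $3N+2<e_1+2$. So Theorem \ref{crit} gives unexpected curves of all degrees from $4N+2$ to $5N$.

For $Z'$ we have $e_1=\lfloor9N/2\rfloor+1$, so $2e_1+2\ge9N+3$. Hence $Z'$ has no unexpected curve.
\end{proof}

We end with three questions that our construction leaves open. By \cite{AS1} and Example \ref{ex21}, the number asked for in the first lies between $17$ and $21$.

\begin{problem}
\begin{itemize}
\item[(1)] What is the least number of lines for which Problem \ref{prob} has a negative answer over $\CC$?
\item[(2)] Is the generic splitting type combinatorial among real arrangements?
\item[(3)] Can the constant $\frac49$ in Corollary \ref{defect} be lowered?
\end{itemize}
\end{problem}

\end{document}
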